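\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\cantor}{\mathcal{C}}
\newcommand{\baire}{\mathcal{N}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FF}{\mathbb{F}}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strong homogeneity of infinite powers]{Infinite powers of zero-dimensional first-countable spaces are strongly homogeneous}
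\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $X$ is a zero-dimensional first-countable space, then all nonempty clopen subsets of $X^\omega$ are homeomorphic. This answers a question of Terada, and also the question of Motorov whether such powers are divisible by $2$. More generally, a clopen subset of an infinite power of any Hausdorff space is homeomorphic to the whole power as soon as it contains a point whose coordinates have countable clopen neighborhood bases. The proof classifies the clopen subsets of $(\omega+1)^\omega$ up to the homeomorphisms which preserve the number of occurrences of each integer, and lifts these homeomorphisms along a retraction. We also characterize, for arbitrary spaces, the infinite powers which are strongly homogeneous and those which are divisible by $2$.
\end{abstract}

\maketitle

\section{Introduction}

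Our base theory is $\mathsf{ZFC}$, and all spaces are Hausdorff. We write $X\approx Y$ when $X$ and $Y$ are homeomorphic, and $\Homeo(X)$ for the group of autohomeomorphisms of $X$. A space $X$ is \emph{zero-dimensional} if its clopen sets form a base, \emph{homogeneous} if $\Homeo(X)$ acts transitively on it, and \emph{strongly homogeneous} (or \emph{h-homogeneous}) if it is homeomorphic to each of its nonempty clopen subsets. The Cantor space $\cantor=2^\omega$, the Baire space $\baire=\omega^\omega$ and the rationals are strongly homogeneous. Among zero-dimensional first-countable spaces strong homogeneity implies homogeneity, and van Douwen~\cite{vD} showed that the converse fails even for infinite compact spaces.

A space may be rigid and still have a homogeneous infinite power. Indeed, Lawrence~\cite{Law} proved that $X^\omega$ is homogeneous for every zero-dimensional separable metrizable $X$, and Dow and Pearl~\cite{DP} extended this to all zero-dimensional first-countable spaces. Their theorems do not answer the following question from 1993.

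\begin{question}[Terada~\cite{Ter}]\label{q:terada}
Is $X^\omega$ strongly homogeneous whenever $X$ is zero-dimensional and first-countable?
\end{question}

Call a space \emph{divisible by $2$} if it is homeomorphic to $2\times Z$ for some $Z$. Medini~\cite{Med} showed that Question~\ref{q:terada} is equivalent to a question of Motorov~\cite{Mot}: is $X^\omega$ divisible by $2$ for every such $X$ with at least two points?

Positive answers are known under additional hypotheses. Generalizing results of Motorov and Terada, Medini~\cite{Med} proved that all infinite powers of $X$ are strongly homogeneous if the isolated points are dense in $X$. For separable metrizable $X$, the answer is positive if $X$ is meager in itself or has a dense completely metrizable subspace (van Engelen~\cite{vE}; see also Medvedev~\cite{Mdv}). Using Wadge theory, Carroy, Medini and M\"uller~\cite{CMM} obtained a positive answer for all separable metrizable spaces with the Axiom of Determinacy in place of the Axiom of Choice; the homogeneous spaces of that setting are classified in~\cite{MedClass}. In the other direction, Medini, van Mill and Zdomskyy~\cite{MMZ} showed that there may be very few homeomorphisms to work with. If $Z\subseteq\cantor$ is a set of $\omega_1$ Cohen reals, then every autohomeomorphism of $Z^\omega$ acts almost everywhere by permuting coordinates. As far as we know, Question~\ref{q:terada} has remained open in $\mathsf{ZFC}$ even for subspaces of $\cantor$.

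We answer both questions positively. The argument needs the hypotheses only at individual points. Say that $a\in X$ is a \emph{gluing point} if it has a countable neighborhood base consisting of clopen sets, and let $G(X)$ be the set of gluing points of $X$. Thus $G(X)$ contains the isolated points, and $G(X)=X$ exactly when $X$ is zero-dimensional and first-countable.

\begin{maintheorem}\label{main1}
Let $X$ be any space and $\kappa$ an infinite cardinal. Then every clopen subset of $X^\kappa$ which meets $G(X)^\kappa$ is homeomorphic to $X^\kappa$ (Theorem~\ref{thm:clopen}). Moreover:
\begin{enumerate}
\item if $G(X)$ is dense in $X$, and in particular if $X$ is zero-dimensional and first-countable, then $X^\kappa$ is strongly homogeneous (Corollary~\ref{cor:terada});
\item if $G(X)$ has at least two points, then $X^\kappa\approx 2\times X^\kappa\approx 2^\kappa\times X^\kappa$ (Corollary~\ref{cor:motorov});
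\item all points of $G(X)^\kappa$ lie in the same orbit of $\Homeo(X^\kappa)$ (Corollary~\ref{cor:dowpearl}).
\end{enumerate}
\end{maintheorem}

Part (1) contains Medini's theorem on spaces with a dense set of isolated points. Part (3) contains the theorems of Lawrence and of Dow and Pearl. None of these results is used in the proof.

The method resembles one used in the classification of the Wadge hierarchies on zero-dimensional Polish spaces due to Carroy, Motto Ros and Scamperti~\cite{CMS}. To handle a space with no useful combinatorics of its own, they retract it onto a canonical compact space built by pointed gluing, solve the problem there, and pull the solution back. We do this with the simplest infinite space on their list, the convergent sequence $\omega+1$. The new difficulty is that we have to pull back homeomorphisms, whereas they pull back sets. It turns out that a homeomorphism between clopen subsets of $(\omega+1)^\omega$ can be pulled back if it preserves the number of occurrences of each integer (Proposition~\ref{prop:lift}). We then find a complete invariant for clopen sets up to such homeomorphisms (Theorem~\ref{thm:types}).

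Our second result applies also to spaces without gluing points. Let $\St(Y)$ be the Stone space of the algebra of clopen subsets of $Y$. The group $\Homeo(Y)$ acts naturally on $\St(Y)$, and if $Y$ is compact and zero-dimensional then $\St(Y)$ is just $Y$.

\begin{maintheorem}\label{main2}
Let $X$ be any nonempty space, $\kappa$ an infinite cardinal, and $Y=X^\kappa$.
\begin{enumerate}
\item $Y$ is divisible by $2$ if and only if no point of $\St(Y)$ is fixed by the whole of $\Homeo(Y)$. In this case $Y\approx\cantor\times Y$.
\item $Y$ is strongly homogeneous if and only if all orbits of $\Homeo(Y)$ in $\St(Y)$ are dense.
\end{enumerate}
In particular, every homogeneous infinite power of a compact zero-dimensional space is strongly homogeneous.
\end{maintheorem}

We close with a word on the hypotheses. If $\kappa=\omega$ and $X$ is zero-dimensional with at least one gluing point, then the sufficient conditions in the first assertion of Main Theorem~\ref{main1} and in its parts (1) and (2) are also necessary (Section~\ref{subsec:optimality}). In particular, first-countability cannot simply be dropped from the questions of Terada and Motorov. In Main Theorem~\ref{main2}(2) the assumption that $Y$ is an infinite power cannot be dropped either, because of van Douwen's example.

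\section{Preliminaries and known facts}

Natural numbers and $\omega$ carry the discrete topology, and $\oplus$ denotes the topological sum. We let $K=\omega\cup\{\infty\}$ be the one-point compactification of $\omega$, so that $K\approx\omega+1$, and we put $[n,\infty]=K\setminus\{0,\dots,n-1\}$. The constant $\omega$-sequence with value $a$ is denoted by $\bar a$.

\subsection{Some elementary facts}

\begin{fact}\label{fact:gluingpoints}
If $C$ is clopen in $X$, then $G(C)=C\cap G(X)$. If $I$ is countable, then $G(X^I)=G(X)^I$.
\end{fact}

Only the inclusion $G(X^I)\subseteq G(X)^I$ needs a comment. A gluing point of a space is a gluing point of every subspace containing it, and we can apply this to the copies of $X$ obtained by letting a single coordinate vary.

The next lemma is a standard absorption argument.

\begin{lemma}\label{lem:absorb}
Suppose that $Y\approx\cantor\times Y$. If $B\subseteq C$ are clopen subsets of $Y$ and $B\approx Y$, then $C\approx Y$.
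\end{lemma}

\begin{proof}
By Brouwer's characterization of the Cantor space we have $\cantor\approx K\times\cantor$, so $Y\approx K\times Y$. Let $E=C\setminus B$. Then
\[
Y\approx (K\times E)\oplus(K\times(Y\setminus E)).
\]
Since $1\oplus K\approx K$, we have $E\oplus(K\times E)\approx K\times E$. Hence $C\approx E\oplus Y\approx Y$.
\end{proof}

\subsection{Pointed gluings and retractions}\label{subsec:gluing}

Let $a\in G(X)$. A \emph{presentation of $X$ at $a$} is a neighborhood base at $a$ of the form $X=U_0\supseteq U_1\supseteq\cdots$ with every $U_n$ clopen. Its \emph{pieces} are the clopen sets $A_n=U_n\setminus U_{n+1}$, which we allow to be empty. They partition $X\setminus\{a\}$. In the terminology of~\cite{CMS}, extended to arbitrary spaces, $X$ is the \emph{pointed gluing} of the sequence $(A_n)_{n\in\omega}$. The following is immediate.

\begin{fact}\label{fact:glue}
Let $(A_n)_{n\in\omega}$ and $(A'_n)_{n\in\omega}$ be the pieces of presentations of $X$ at $a$ and of $X'$ at $a'$. If $f_n\colon A_n\to A'_n$ are homeomorphisms, then $\{(a,a')\}\cup\bigcup_n f_n$ is a homeomorphism from $X$ onto $X'$.
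\end{fact}

A presentation determines a map $\rho\colon X\to K$, which sends $A_n$ to $n$ and $a$ to $\infty$. It is continuous, and
\begin{equation}\label{eq:rho}
\rho^{-1}(\infty)=\{a\},\qquad \rho^{-1}([n,\infty])=U_n .
\end{equation}
If all pieces are nonempty, then choosing a point in each of them identifies $K$ with a closed subspace of $X$, and $\rho$ becomes a retraction onto it. The space $K$ is called $K_2$ in~\cite{CMS}, where the technique of pulling sets back along retractions is credited to Marcone and to Selivanov.

\subsection{Vaught's criterion}

We use the following form of Vaught's isomorphism criterion for countable Boolean algebras (see~\cite{Pie}). The symbol $\sqcup$ denotes a union of disjoint, possibly empty, clopen sets.

\begin{lemma}\label{lem:vaught}
Let $P$ and $Q$ be compact metrizable zero-dimensional spaces. Let $\sim$ be a relation between the clopen subsets of $P$ and those of $Q$ such that $P\sim Q$ and, whenever $C\sim D$:
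\begin{enumerate}[label={\upshape(\roman*)}]
\item $C=\emptyset$ if and only if $D=\emptyset$;
\item if $C=C_0\sqcup C_1$, then $D=D_0\sqcup D_1$ with $C_0\sim D_0$ and $C_1\sim D_1$;
\item if $D=D_0\sqcup D_1$, then $C=C_0\sqcup C_1$ with $C_0\sim D_0$ and $C_1\sim D_1$.
\end{enumerate}
Then there is a homeomorphism $h\colon P\to Q$ such that the clopen sets $C$ with $C\sim h(C)$ form a base of $P$.
\end{lemma}

\begin{proof}
Assume that $P\neq\emptyset$ and fix compatible metrics. Starting with $\{P\}$ and $\{Q\}$, we build finite partitions $\mathcal P_n$ of $P$ and $\mathcal Q_n$ of $Q$ into nonempty clopen sets, together with bijections $\beta_n\colon\mathcal P_n\to\mathcal Q_n$ such that $C\sim\beta_n(C)$. To pass from $n$ to $n+1$, cut the members of $\mathcal P_n$ into sets of diameter less than $2^{-n}$, and copy the cuts to $Q$ by repeated use of (ii). Then cut the resulting subsets of $Q$ into sets of diameter less than $2^{-n}$, and copy these cuts back by (iii). By (i), no empty set is produced.

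By compactness, the points of $P$ correspond to the decreasing sequences $(C_n)_n$ with $C_n\in\mathcal P_n$, and likewise for $Q$. The maps $\beta_n$ respect inclusion, so they induce a homeomorphism $h$ with $h(C)=\beta_n(C)$ for all $C\in\mathcal P_n$.
\end{proof}

\section{The toolbox}

\subsection{Contents and boxes}

The \emph{content} of $w\in K^\omega$ is the function $\ct(w)\colon\omega\to\omega\cup\{\omega\}$ given by
\[
\ct(w)(n)=|\{i\in\omega\mid w(i)=n\}|.
\]
Occurrences of $\infty$ are not counted. Contents are ordered pointwise, and $\nu<\mu$ means that $\nu\le\mu$ and $\nu\ne\mu$. Let $\FF$ be the set of finitely supported functions from $\omega$ to $\omega$. For $\nu\in\FF$, the set $\{w\mid\ct(w)\geq\nu\}$ is open and the set $\{w\mid \ct(w)=\nu\}$ is countable.

\begin{defin}
A \emph{box} is a set $B=\prod_{i\in\omega}S_i\subseteq K^\omega$, where each $S_i$ is of the form $\{n\}$ or $[n,\infty]$ for some $n\in\omega$, and $S_i=K$ for all but finitely many $i$. The \emph{center} of $B$ is the point $c\in B$ such that $c(i)=\infty$ whenever $\infty\in S_i$.
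\end{defin}

Boxes are clopen, and the content of a center belongs to $\FF$. For each $m$, the boxes with $S_i\in\{\{0\},\dots,\{m-1\},[m,\infty]\}$ for $i<m$ and $S_i=K$ for $i\geq m$ form a finite partition of $K^\omega$. These partitions refine one another, and together they form a base. By compactness, every clopen set is therefore a finite disjoint union of boxes. Notice also that if $\ct(w)\in\FF$, then the boxes with center $w$ form a neighborhood base at $w$.

\begin{lemma}\label{lem:box}
Let $B$ be a box with center $c$, and let $\nu=\ct(c)$.
\begin{enumerate}
\item If $w\in B$ and $w\neq c$, then $\ct(w)>\nu$.
\item If $\mu\in\FF$ and $\mu>\nu$, then infinitely many points of $B$ have content $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $w\in B$ agrees with $c$ wherever $c$ takes an integer value. If $w\ne c$, then $w$ takes an integer value at some further coordinate. This gives (1). For (2), start from $c$ and write the finitely many missing integers at coordinates $i$ with $S_i=K$. At least one integer is missing, so there are infinitely many possible outcomes.
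\end{proof}

\subsection{Types of clopen sets}

\begin{defin}
The \emph{type} of a clopen set $C\subseteq K^\omega$ is the function $\tp(C)\colon\FF\to\omega\cup\{\omega\}$ given by
\[
\tp(C)(\mu)=|\{w\in C\mid\ct(w)=\mu\}|.
\]
\end{defin}

We add types pointwise, using cardinal addition, so that $\tp(C\sqcup D)=\tp(C)+\tp(D)$. By Lemma~\ref{lem:box}, a box whose center has content $\nu$ has type $e_\nu$, where
\[
e_\nu(\mu)=\begin{cases}1&\text{if }\mu=\nu,\\ \omega&\text{if }\mu>\nu,\\ 0&\text{otherwise.}\end{cases}
\]
In particular, only the empty set has type $0$. We also have the absorption law
\begin{equation}\label{eq:absorb}
e_\nu+e_\mu=e_\nu\qquad\text{whenever }\nu<\mu,
\end{equation}
because $e_\nu$ takes the value $\omega$ wherever $e_\mu$ does not vanish.

\begin{lemma}\label{lem:split}
Let $C,D\subseteq K^\omega$ be clopen sets with $\tp(C)=\tp(D)$. If $C=C_0\sqcup C_1$, then $D=D_0\sqcup D_1$ for some $D_0,D_1$ with $\tp(D_0)=\tp(C_0)$ and $\tp(D_1)=\tp(C_1)$.
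\end{lemma}

\begin{proof}
Partition $C$ into boxes $B_0,\dots,B_{k-1}$, each of which is contained in $C_0$ or in $C_1$. Let $\nu_j$ be the content of the center of $B_j$. By additivity, it is enough to partition $D$ into clopen sets of types $e_{\nu_0},\dots,e_{\nu_{k-1}}$.

For each $\nu\in\FF$, the number of $j<k$ with $\nu_j=\nu$ is at most $\tp(C)(\nu)=\tp(D)(\nu)$. So we can choose distinct points $d_0,\dots,d_{k-1}\in D$ with $\ct(d_j)=\nu_j$. Choose pairwise disjoint boxes $B'_j\subseteq D$ such that $d_j$ is the center of $B'_j$. Then $\tp(B'_j)=e_{\nu_j}$.

Partition $D\setminus\bigcup_{j<k}B'_j$ into finitely many boxes. Let $B$ be one of them, let $d$ be its center, and put $\mu=\ct(d)$. We claim that $\nu_j<\mu$ for some $j<k$. If not, then with $J=\{j<k\mid\nu_j=\mu\}$ we get
\[
\tp(D)(\mu)=\tp(C)(\mu)=\sum_{j<k}e_{\nu_j}(\mu)=|J|.
\]
But $d$ and the points $d_j$ for $j\in J$ are $|J|+1$ distinct points of $D$ with content $\mu$, a contradiction.

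Now add each leftover box $B$ to some $B'_j$ given by the claim. By~\eqref{eq:absorb} the enlarged sets still have types $e_{\nu_0},\dots,e_{\nu_{k-1}}$, and they partition $D$.
\end{proof}

A map $h$ between subsets of $K^\omega$ \emph{preserves contents} if $\ct(h(w))=\ct(w)$ for all $w$ in its domain. Types only take into account the countably many points with content in $\FF$, but they are complete invariants for this notion of isomorphism.

\begin{theorem}\label{thm:types}
Let $P,Q\subseteq K^\omega$ be clopen. There is a content-preserving homeomorphism from $P$ onto $Q$ if and only if $\tp(P)=\tp(Q)$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Assume that it holds. For clopen $C\subseteq P$ and $D\subseteq Q$, let $C\sim D$ mean that $\tp(C)=\tp(D)$. Only the empty set has type $0$, so by Lemma~\ref{lem:split} this relation satisfies the hypotheses of Lemma~\ref{lem:vaught}. Let $h\colon P\to Q$ be the resulting homeomorphism.

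Fix $w\in P$, and let $\nu\in\FF$ satisfy $\nu\leq\ct(w)$. As $\{v\mid\ct(v)\geq\nu\}$ is open, it contains a clopen neighborhood $C\subseteq P$ of $w$ with $\tp(C)=\tp(h(C))$. Take a box $B$ with $h(w)\in B\subseteq h(C)$, and let $\mu$ be the content of its center. Then $\tp(C)(\mu)=\tp(h(C))(\mu)>0$. Hence some point of $C$ has content $\mu$, and so $\mu\geq\nu$. By Lemma~\ref{lem:box}(1),
\[
\ct(h(w))\geq\mu\geq\nu .
\]
Since $\ct(w)$ is the pointwise supremum of the members of $\FF$ below it, we conclude that $\ct(h(w))\geq\ct(w)$. The sets $h(C)$ with $C\sim h(C)$ form a base of $Q$, so the same argument applies to $h^{-1}$ and gives the reverse inequality.
\end{proof}

\subsection{The retraction method for homeomorphisms}

Fix a space $X$, a point $a\in G(X)$, and a presentation $(U_n)_{n\in\omega}$ of $X$ at $a$. Let $\rho\colon X\to K$ be the associated map, and let $\hat\rho\colon X^\omega\to K^\omega$ apply $\rho$ to every coordinate. The \emph{relativization} of a clopen set $P\subseteq K^\omega$ is the clopen set
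\[
P(X)=\hat\rho^{-1}(P)\subseteq X^\omega .
\]

Different pieces of $X$ may be topologically unrelated, so we cannot hope to turn a coordinate lying in one piece into a coordinate lying in another. We can, however, move coordinates around, and we can insert or delete coordinates equal to $a$. Preservation of contents ensures that nothing more is needed.

\begin{proposition}\label{prop:lift}
Let $P,Q\subseteq K^\omega$ be clopen, and let $h\colon P\to Q$ be a content-preserving homeomorphism. Then there is a homeomorphism $h^X\colon P(X)\to Q(X)$ such that $\hat\rho\circ h^X=h\circ\hat\rho$ on $P(X)$. If $\bar a\in P(X)$, then $h^X(\bar a)=\bar a$.
\end{proposition}

\begin{proof}
Given $x\in P(X)$, let $w=\hat\rho(x)$ and $v=h(w)$. Define $y=h^X(x)$ as follows.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $v(j)=\infty$, let $y(j)=a$.
\item If $v(j)=n\in\omega$ and $j$ is the position of the $r$-th occurrence of $n$ in $v$, let $y(j)=x(i)$, where $i$ is the position of the $r$-th occurrence of $n$ in $w$.
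\end{enumerate}
The position $i$ exists because $\ct(v)=\ct(w)$. By construction $\hat\rho(y)=v$, so $y\in Q(X)$.

For each $n\in\omega$, clause (b) uses the increasing bijection between $w^{-1}(n)$ and $v^{-1}(n)$. Applying the same construction to $h^{-1}$ and $y$ uses the inverse bijection, and therefore recovers $x(i)$ whenever $w(i)\in\omega$. If $w(i)=\infty$ it returns $a$, which equals $x(i)$ by~\eqref{eq:rho}. By symmetry, $h^X$ and $(h^{-1})^X$ are inverse to each other. It is thus enough to show that $x'\mapsto h^X(x')(j)$ is continuous at $x$, for every $j$.

Suppose that (a) applies to $x$ and $j$, and let $n\in\omega$. By continuity of $h\circ\hat\rho$, for all $x'$ close enough to $x$ we have $h(\hat\rho(x'))(j)\in[n,\infty]$. By~\eqref{eq:rho} this means that $h^X(x')(j)\in U_n$. Since the sets $U_n$ form a neighborhood base at $a=y(j)$, we are done in this case.

Suppose that (b) applies, with $n$, $r$ and $i$ as above. The condition ``the $r$-th occurrence of $n$ is at position $j$'' defines a clopen subset of $K^\omega$, because $\{n\}$ is clopen in $K$ and only the coordinates up to $j$ are involved. The same is true with $i$ in place of $j$. Hence, for all $x'$ close enough to $x$, the $r$-th occurrence of $n$ is at position $j$ in $h(\hat\rho(x'))$ and at position $i$ in $\hat\rho(x')$. For such $x'$ we have $h^X(x')(j)=x'(i)$, which depends continuously on $x'$.

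Finally, $\hat\rho(\bar a)$ is the only point of $K^\omega$ with content $0$. If it belongs to $P$ it is therefore fixed by $h$, and then $h^X(\bar a)=\bar a$ by (a).
\end{proof}

\begin{remark}
Homeomorphisms which rearrange the coordinates in a way depending on the point already occur in~\cite{Law} and~\cite{DP}, and by~\cite{MMZ} one cannot in general expect others. The way in which $P(X)$ lies over $P$, with one copy of the piece $A_n$ attached over each open set $\{w\mid\ct(w)(n)>r\}$, is close to the amalgams of Milovich~\cite{Mil}.
\end{remark}

For $m\in\omega$ let
\begin{equation}\label{eq:W}
W_m=\{x\in X^\omega\mid x(i)\in U_m\text{ for all }i<m\}.
\end{equation}
These sets form a presentation of $X^\omega$ at $\bar a$.

\begin{corollary}\label{cor:shrink}
For every $m\in\omega$ there is a homeomorphism $g_m\colon X^\omega\to W_m$ with $g_m(\bar a)=\bar a$.
\end{corollary}

\begin{proof}
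We have $W_m=Q(X)$ for $Q=\{w\in K^\omega\mid w(i)\in[m,\infty]\text{ for all }i<m\}$. Both $K^\omega$ and $Q$ are boxes whose center has content $0$, so they have the same type. Apply Theorem~\ref{thm:types} and Proposition~\ref{prop:lift}.
\end{proof}

\section{Proof of Main Theorem 1}

\subsection{Arbitrary clopen sets}

A clopen subset of $X^\kappa$ need not depend on finitely many coordinates, so Corollary~\ref{cor:shrink} does not apply to it directly. We remove its complement by shifting along a sequence of copies. Shifts of this kind are a familiar tool in the study of strong homogeneity; see~\cite{Ter,Med} and the references there.

\begin{theorem}\label{thm:clopen}
Let $X$ be a space and $\kappa$ an infinite cardinal. If $C\subseteq X^\kappa$ is clopen and meets $G(X)^\kappa$, then $C\approx X^\kappa$.
\end{theorem}

\begin{proof}
Fix $p\in C\cap G(X)^\kappa$. There are a finite nonempty $F\subseteq\kappa$ and a neighborhood $V$ of $a=p\restriction F$ in $Z=X^F$ such that $x\in C$ whenever $x\restriction F\in V$. By Fact~\ref{fact:gluingpoints} we have $a\in G(Z)$. Choose a presentation $(U_n)_{n\in\omega}$ of $Z$ at $a$ with $U_1\subseteq V$.

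Choose pairwise disjoint sets $F=F_0,F_1,F_2,\ldots\subseteq\kappa$ of the same size. Grouping coordinates, we identify $X^\kappa$ with $Z^\omega\times T$, where the $i$-th copy of $Z$ corresponds to $F_i$ and $T$ is the product of the remaining factors (a singleton if there are none). Let $W_m\subseteq Z^\omega$ and $g_m\colon Z^\omega\to W_m$ be given by~\eqref{eq:W} and Corollary~\ref{cor:shrink} applied to $Z$, with $g_0=\id$. Put
\[
R=Z^\omega\setminus W_1\qquad\text{and}\qquad E=(Z^\omega\times T)\setminus C .
\]
Since $U_1\subseteq V$, we have $E\subseteq R\times T$.

Each $g_m(R)$ is a clopen subset of $W_m$ which does not contain $\bar a$, so it is disjoint from $W_{m'}$ for all large $m'$. We can thus choose $0=m_0<m_1<\cdots$ such that $g_{m_k}(R)\subseteq W_{m_k}\setminus W_{m_{k+1}}$ for all $k$. The sets $E_k=(g_{m_k}\times\id_T)(E)$ are clopen in $Z^\omega\times T$, we have $E_0=E$, and
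\begin{equation}\label{eq:Ek}
E_k\subseteq (W_{m_k}\setminus W_{m_{k+1}})\times T .
\end{equation}
In particular, they are pairwise disjoint. Define
\[
H(z,t)=\begin{cases}\bigl(g_{m_{k+1}}(g_{m_k}^{-1}(z)),t\bigr)&\text{if }(z,t)\in E_k,\\ (z,t)&\text{if }(z,t)\notin\bigcup_kE_k.\end{cases}
\]
Then $H$ maps each $E_k$ homeomorphically onto $E_{k+1}$, and it is a bijection from $Z^\omega\times T$ onto $(Z^\omega\times T)\setminus E_0=C$.

If $z\neq\bar a$, then by~\eqref{eq:Ek} some neighborhood of $(z,t)$ meets only finitely many of the clopen sets $E_k$. So $H$ and $H^{-1}$ are continuous at all such points of their domains. The points $(\bar a,t)$ are fixed by $H$. Both $H$ and $H^{-1}$ preserve the second coordinate, and by~\eqref{eq:Ek} both map $W_{m_{k+1}}\times T$ into $W_{m_k}\times T$ for every $k$. As the sets $W_{m_k}$ form a neighborhood base at $\bar a$, both maps are continuous at $(\bar a,t)$ as well.
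\end{proof}

\subsection{The questions of Terada and Motorov}

In the next three corollaries $\kappa$ is an infinite cardinal.

\begin{corollary}\label{cor:terada}
If $G(X)$ is dense in $X$, then $X^\kappa$ is strongly homogeneous.
\end{corollary}

\begin{proof}
The set $G(X)^\kappa$ is dense in $X^\kappa$, so Theorem~\ref{thm:clopen} applies to every nonempty clopen set.
\end{proof}

\begin{corollary}\label{cor:motorov}
If $|G(X)|\geq2$, then $X^\kappa\approx2\times X^\kappa\approx2^\kappa\times X^\kappa$.
\end{corollary}

\begin{proof}
Let $U\subseteq X$ be a clopen set which contains one gluing point and omits another. Both $\{x\in X^\kappa\mid x(0)\in U\}$ and its complement meet $G(X)^\kappa$, so $X^\kappa\approx2\times X^\kappa$ by Theorem~\ref{thm:clopen}. Taking $\kappa$-th powers gives $X^\kappa\approx2^\kappa\times X^\kappa$.
\end{proof}

\begin{corollary}\label{cor:dowpearl}
For all $p,q\in G(X)^\kappa$ there is $f\in\Homeo(X^\kappa)$ with $f(p)=q$.
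\end{corollary}

\begin{proof}
By partitioning $\kappa$ into countably infinite sets, we may assume that $\kappa=\omega$. We may also assume that $|G(X)|\geq2$, so that $G(X)^\omega$ has no isolated points. By Fact~\ref{fact:gluingpoints} there are presentations of $X^\omega$ at $p$ and at $q$. After passing to subsequences, every piece of either presentation meets $G(X)^\omega$. All these pieces are then homeomorphic to $X^\omega$ by Theorem~\ref{thm:clopen}, and Fact~\ref{fact:glue} gives $f$.
\end{proof}

This completes the proof of Main Theorem~\ref{main1}. We record two consequences for the classification of countable powers.

\begin{corollary}
Let $X$ and $X'$ be nonempty zero-dimensional first-countable spaces.
\begin{enumerate}
\item If some nonempty open subset of $X^\omega$ is homeomorphic to an open subset of $(X')^\omega$, then $X^\omega\approx(X')^\omega$.
\item If $X$ is separable, metrizable and not compact, then $X^\omega\approx\baire\times X^\omega$, and every nonempty open subset of $X^\omega$ is homeomorphic to $X^\omega$.
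\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $f\colon O\to O'$ be a homeomorphism between nonempty open sets. Choose a nonempty clopen subset $C$ of $X^\omega$ contained in $O$, and then a nonempty clopen subset $C'$ of $(X')^\omega$ contained in $f(C)$. The set $f^{-1}(C')$ is clopen in $C$, and hence in $X^\omega$. By Corollary~\ref{cor:terada}, $X^\omega\approx f^{-1}(C')\approx C'\approx(X')^\omega$.

(2) The space $X^\omega$ has a countably infinite partition into nonempty clopen sets. So $X^\omega\approx\omega\times X^\omega$ by Corollary~\ref{cor:terada}, and taking $\omega$-th powers gives the first claim. A nonempty open subset of $X^\omega$ is a countable disjoint union of nonempty clopen sets. It is therefore homeomorphic to $n\times X^\omega$ for some $1\le n\leq\omega$, and $n\times X^\omega\approx n\times\omega\times X^\omega\approx X^\omega$.
\end{proof}

\subsection{Optimality}\label{subsec:optimality}

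\begin{proposition}\label{prop:optimal}
Let $X$ be a space with $G(X)\neq\emptyset$.
\begin{enumerate}
\item A clopen set $C\subseteq X^\omega$ is homeomorphic to $X^\omega$ if and only if it meets $G(X)^\omega$.
\item $X^\omega$ is divisible by $2$ if and only if $|G(X)|\geq2$.
\item If $X$ is zero-dimensional, then $X^\omega$ is strongly homogeneous if and only if $G(X)$ is dense in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
The implications from right to left are part of Main Theorem~\ref{main1}. For the converses we use Fact~\ref{fact:gluingpoints}. If $C\approx X^\omega$, then $C\cap G(X)^\omega=G(C)\neq\emptyset$, which proves (1). If $|G(X)|=1$, then $X^\omega$ has exactly one gluing point. This is impossible for a space of the form $2\times Z$, which proves (2). For (3), apply (1) to the sets $\{x\mid x(0)\in U\}$ with $U\subseteq X$ nonempty and clopen.
\end{proof}

\begin{example}
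The space $2^{\omega_1}$ has no points of countable character. Hence the countable power of the compact zero-dimensional space $1\oplus2^{\omega_1}$ is not divisible by $2$, while that of $2\oplus2^{\omega_1}$ is divisible by $2$ but not strongly homogeneous. The countable power of $1\oplus[0,1]$ is not divisible by $2$ either, so the word ``clopen'' cannot be omitted from the definition of a gluing point.
\end{example}

\section{Proof of Main Theorem 2}

Without gluing points there is no retraction to work with. Instead, we use a finite cover to divide the space into groups of two or three copies, and then show that in an infinite power this is as good as divisibility by $2$. The first step is a tower construction of the kind used in topological dynamics. The second is reminiscent of the absorption theorems for infinite tensor powers of $C^*$-algebras due to Dadarlat and Toms~\cite{DT}.

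\begin{lemma}\label{lem:towers}
Suppose that no point of $\St(Y)$ is fixed by the whole of $\Homeo(Y)$. Then $Y\approx(2\times A)\oplus(3\times B)$ for some possibly empty spaces $A$ and $B$.
\end{lemma}

\begin{proof}
Call a space a \emph{stack} if it is homeomorphic to a finite sum of spaces of the form $n\times Z$ with $2\leq n<\omega$. Every such $n$ is a sum of twos and threes, so it is enough to show that $Y$ is a stack.

First observe that if $S$ is a stack and $T\subseteq S$ is clopen, then $S\oplus T$ is a stack. To see this, we may assume that $S=n\times Z$. Partition $Z$ into finitely many clopen sets on each of which the set $\{j<n\mid(j,z)\in T\}$ is constant. If this set has $k$ elements on the part $Z'$, then the portion of $S\oplus T$ lying over $Z'$ is homeomorphic to $(n+k)\times Z'$.

Let $u\in\St(Y)$. By hypothesis there are $f\in\Homeo(Y)$ and a clopen set $Q\in u$ with $f^{-1}(Q)\notin u$. Then $P=Q\setminus f^{-1}(Q)$ belongs to $u$, and $f(P)\cap P=\emptyset$. By compactness of $\St(Y)$, we can therefore cover $Y$ with clopen sets $P_0,\dots,P_{m-1}$ for which there are $f_i\in\Homeo(Y)$ with $f_i(P_i)\cap P_i=\emptyset$.

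We define clopen stacks $S_i\supseteq\bigcup_{j<i}P_j$ for $i\leq m$, starting with $S_0=\emptyset$. Given $S_i$, split $P_i\setminus S_i$ into
\[
P'=(P_i\setminus S_i)\cap f_i^{-1}(S_i)\qquad\text{and}\qquad P''=(P_i\setminus S_i)\setminus f_i^{-1}(S_i).
\]
The clopen sets $S_i$, $P'$, $P''$ and $f_i(P'')$ are pairwise disjoint. Let $S_{i+1}$ be their union. Then $S_{i+1}\supseteq S_i\cup P_i$, and
\[
S_{i+1}\approx\bigl(S_i\oplus f_i(P')\bigr)\oplus(2\times P'').
\]
Since $f_i(P')$ is clopen in $S_i$, this is a stack by the observation above. In the end $S_m=Y$.
\end{proof}

\begin{lemma}\label{lem:code}
For all spaces $A$ and $B$ we have
\[
\bigl((2\times A)\oplus(3\times B)\bigr)^\omega\approx\cantor\times(A\oplus B)^\omega .
\]
\end{lemma}

\begin{proof}
A point on the left is a sequence $(d_i,z_i)_{i\in\omega}$, where $z_i\in A\oplus B$, and $d_i<2$ or $d_i<3$ according to whether $z_i\in A$ or $z_i\in B$. Encode $d_i$ by a binary word $s_i$, using the words $0,1$ if $z_i\in A$ and the words $0,10,11$ if $z_i\in B$. Send the point to $(b,(z_i)_{i\in\omega})$, where $b$ is the concatenation $s_0s_1s_2\cdots$.

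Every infinite binary sequence begins with exactly one word from each of the two lists. So, once $(z_i)_{i\in\omega}$ is given, every $b\in\cantor$ can be decoded in exactly one way, and the map is a bijection. Suppose that we know, for each $i<n$, which of $A$ and $B$ contains $z_i$. Then $d_0,\dots,d_{n-1}$ determine the first $n$ digits of $b$, and they are determined by its first $2n$ digits. Hence the map and its inverse are continuous.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
(1) If $Y\approx2\times Z$, then the homeomorphism exchanging the two halves moves every point of $\St(Y)$. Conversely, assume that no point of $\St(Y)$ is fixed by the whole of $\Homeo(Y)$. Since $Y\approx Y^\omega$, Lemmas~\ref{lem:towers} and~\ref{lem:code} give $Y\approx\cantor\times(A\oplus B)^\omega$ for some $A$ and $B$. Thus $Y\approx\cantor\times Y$, and in particular $Y$ is divisible by $2$.

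(2) Assume that $Y$ is strongly homogeneous. Let $u\in\St(Y)$, and let $C\subseteq Y$ be a nonempty clopen set with $C\notin u$. Then $Y\setminus C$ is nonempty too, so some $f\in\Homeo(Y)$ exchanges $C$ and $Y\setminus C$. The image of $u$ under $f$ contains $C$. This shows that the orbit of $u$ is dense.

Conversely, assume that all orbits are dense. If $\St(Y)$ is a singleton, then $Y$ is its own only nonempty clopen subset and there is nothing to prove. Otherwise no point of $\St(Y)$ is fixed by the whole group, so $Y\approx\cantor\times Y$ by (1). Let $C\subseteq Y$ be nonempty and clopen.

We first find a nonempty clopen $D\subseteq C$ such that $m\times D\approx D$ for all $1\leq m<\omega$. View $C$ as a subset of $\cantor\times Y$. There is a nonempty clopen $N\subseteq\cantor$ for which the set $C'=\{y\in Y\mid N\times\{y\}\subseteq C\}$ is nonempty. This set is closed because $C$ is closed, and it is open because $C$ is open and $N$ is compact. As $N\approx\cantor$, the set $D=N\times C'$ is as required.

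Since all orbits are dense, every $u\in\St(Y)$ contains $f(D)$ for some $f\in\Homeo(Y)$. By compactness, $Y=f_0(D)\cup\dots\cup f_{m-1}(D)$ for finitely many $f_i\in\Homeo(Y)$. Making this cover disjoint, we see that $Y$ is homeomorphic to a clopen subset of $m\times D\approx D$. So $C$ contains a clopen copy of $Y$, and $C\approx Y$ by Lemma~\ref{lem:absorb}.

The last assertion of the theorem follows from (2), because $\St(Y)=Y$ when $Y$ is compact and zero-dimensional.
\end{proof}

\section{Some questions}

By our two main theorems, a homogeneous infinite power of a zero-dimensional space $X$ is strongly homogeneous if $X$ is first-countable or compact. We do not know whether either assumption is needed.

\begin{question}
Suppose that $X$ is zero-dimensional and $X^\omega$ is homogeneous. Is $X^\omega$ strongly homogeneous? Is this true at least when $X$ is a topological group?
\end{question}

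The obstructions in Section~\ref{subsec:optimality} come from points of countable character, and an uncountable power of a space with at least two points has none. So they say nothing about large exponents.

\begin{question}
For which compact zero-dimensional spaces $X$ is there an infinite cardinal $\kappa$ such that $X^\kappa$ is strongly homogeneous?
\end{question}

\begin{thebibliography}{99}

\bibitem{CMM} R.~Carroy, A.~Medini and S.~M\"uller, \emph{Every zero-dimensional homogeneous space is strongly homogeneous under determinacy}, J. Math. Log. \textbf{20} (2020), 2050015.

\bibitem{CMS} R.~Carroy, L.~Motto Ros and S.~Scamperti, \emph{A classification of the Wadge hierarchies on zero-dimensional Polish spaces}, arXiv preprint, February 2023.

\bibitem{DT} M.~Dadarlat and A.~S.~Toms, \emph{$\mathcal Z$-stability and infinite tensor powers of $C^*$-algebras}, Adv. Math. \textbf{220} (2009), 341--366.

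\bibitem{vD} E.~K.~van Douwen, \emph{A compact space with a measure that knows which sets are homeomorphic}, Adv. Math. \textbf{52} (1984), 1--33.

\bibitem{DP} A.~Dow and E.~Pearl, \emph{Homogeneity in powers of zero-dimensional first-countable spaces}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2503--2510.

\bibitem{vE} F.~van Engelen, \emph{On the homogeneity of infinite products}, Topology Proc. \textbf{17} (1992), 303--315.

\bibitem{Law} L.~B.~Lawrence, \emph{Homogeneity in powers of subspaces of the real line}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3055--3064.

\bibitem{Med} A.~Medini, \emph{Products and h-homogeneity}, Topology Appl. \textbf{158} (2011), 2520--2527.

\bibitem{MedClass} A.~Medini, \emph{A complete classification of the zero-dimensional homogeneous spaces under determinacy}, arXiv:2312.10735.

\bibitem{MMZ} A.~Medini, J.~van Mill and L.~Zdomskyy, \emph{Infinite powers and Cohen reals}, Canad. Math. Bull. \textbf{61} (2018), 812--821.

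\bibitem{Mdv} S.~V.~Medvedev, \emph{On properties of h-homogeneous spaces with the Baire property}, Topology Appl. \textbf{159} (2012), 679--694.

\bibitem{Mil} D.~Milovich, \emph{Amalgams, connectifications, and homogeneous compacta}, Topology Appl. \textbf{154} (2007), 1170--1177.

\bibitem{Mot} D.~B.~Motorov, \emph{Zero-dimensional and linearly ordered bicompacta: properties of homogeneity type}, Russian Math. Surveys \textbf{44} (1989), no.~6, 190--191.

\bibitem{Pie} R.~S.~Pierce, \emph{Countable Boolean algebras}, in: Handbook of Boolean Algebras, vol.~3, North-Holland, 1989, 775--876.

\bibitem{Ter} T.~Terada, \emph{Spaces whose all nonempty clopen subspaces are homeomorphic}, Yokohama Math. J. \textbf{40} (1993), 87--93.

\end{thebibliography}

\end{document}
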